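\documentclass[11pt]{article}

\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ha}{{\hat\alpha}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\nn}{\nonumber}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{emp}[thm]{Example}

\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}
\newenvironment{prfn}[1]{\noindent {\it Proof of #1} \ }{\hfill $\Box$\medskip}

\begin{document}

\title{Divergence of the Gromov--Witten/Pairs descendent correspondence}
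\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The descendent Gromov--Witten/Pairs correspondence for threefolds is given by a universal matrix
of Laurent series in the genus variable, whose known entries are Laurent polynomials.
We prove that this matrix has entries with zero radius of convergence, and we compute
their divergent parts. The proof rests on a closed formula, in all genera, for the capped
vertex with one descendent and one vanishing weight.
As an application, we determine the divergent part of every Gromov--Witten series of a toric
threefold with one descendent of the identity. Such series diverge already for lines in $\PP^3$.
\end{abstract}

\section{Introduction}

Let $X$ be a nonsingular projective threefold, and let $\beta\in H_2(X,\mathbb Z)$ be nonzero.
The Gromov--Witten series of a product $I=\tau_{d_1}(\gamma_1)\cdots\tau_{d_n}(\gamma_n)$ of descendents is
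\begin{equation}
Z_\beta(I)=\sum_{g}u^{2g-2}\int_{[\Mb'_{g,n}(X,\beta)]^{\rm vir}}\prod_{i=1}^n\psi_i^{d_i}\,{\rm ev}_i^*\gamma_i ,
\end{equation}
where the prime means that the domain may be disconnected but has no contracted connected component.
The product $I$ is called {\it stationary} if every $\gamma_i$ has positive degree. Put
\begin{equation}
\e=\sqrt{-1}\,u,\qquad \R=\CC(u,e^{\e/2})\subset\CC((u)).
\end{equation}
Every element of $\R$ converges in a punctured disc. We say that a series {\it diverges} if its radius of convergence is zero.

For toric $X$ and $d_1=\dots=d_n=0$, the correspondence conjectured in \cite{MNOP} and proved in \cite{MOOP1}
gives $Z_\beta(I)\in\R$. Pandharipande and Pixton \cite{PP3} extended the correspondence to descendents.
They constructed a matrix $K$, indexed by nonempty partitions, which converts the descendents
$\tau_\alpha=\prod_i\tau_{\alpha_i-1}$ of stable pairs at a torus fixed point with tangent weights $s_1,s_2,s_3$
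into the Gromov--Witten descendents $\sum_\ha K_{\alpha,\ha}\tau_\ha$.
They proved that $K_{\alpha,\ha}\in\CC((u))[s_1,s_2,s_3]$ is symmetric, that it is homogeneous of degree
$|\alpha|+\ell(\alpha)-|\ha|-\ell(\ha)$, and that
\begin{equation}\label{triang}
K_{\alpha,\alpha}=\e^{\ell(\alpha)-|\alpha|},\qquad
K_{\alpha,\ha}=0\quad\text{if }\ha\neq\alpha\text{ and }|\alpha|\le|\ha|+|\ell(\alpha)-\ell(\ha)|.
\end{equation}
We write $c_1,c_2,c_3$ for the elementary symmetric polynomials in the weights.

The construction of $K$ is not explicit. Oblomkov, Okounkov and Pandharipande \cite{OOP} studied the
correspondence on the locus $c_1c_2=c_3$, where two weights add up to zero. They obtained explicit
formulae, which cover the stationary theory (see also \cite{MOOP2}), and whose coefficients are Laurent polynomials in~$u$.
The stable pairs series of a toric threefold are rational in $q=-e^{\e}$ \cite{PP2}. So if all entries of $K$
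were Laurent polynomials, then all series $Z_\beta(I)$ of toric threefolds would lie in~$\R$.
To our knowledge both questions have remained open; see \cite{P} for a survey of the subject.
We answer both in the negative, and we identify the first obstruction exactly.

Our starting point is the {\it cap} $\CC^2\times\PP^1$, relative to the fibre over $\infty$. Here $s_1,s_2$ are the weights on $\CC^2$ and
$s_3$ is the tangent weight at $0\in\PP^1$. Denote $\Lambda_g(s)=\sum_{j=0}^g(-1)^j\lambda_js^{g-j}$, where $\lambda_j$
are the Chern classes of the Hodge bundle. For a nonempty partition $\mu$, consider the equivariant integrals
\begin{equation}\label{capint}
\langle\tau_{d_1}\cdots\tau_{d_m}|\mu\rangle_g
=\int_{[\Mb_{g,m}(\PP^1/\infty,\mu)]^{\rm vir}}\Lambda_g(s_1)\Lambda_g(s_2)\prod_{i=1}^m\psi_i^{d_i}\,{\rm ev}_i^*[0]
\end{equation}
over connected relative maps with labelled relative points.

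Let $\phi$ be the $1$-periodic function with $\phi(0)=0$ and $\phi(\sigma)=\frac12-\sigma$ for $0<\sigma<1$.
For integers $a,b\ge0$ and a possibly empty partition $\mu$, let $n_1,\dots,n_N$ be the list formed by
$b+|\mu|$ ones and the numbers $-\mu_1,\dots,-\mu_{\ell(\mu)}$. Define
\begin{equation}\label{defPhi}
\Phi_\mu(a,b)=\EE\exp\Big(\e\sum_{i=1}^a\sum_{l=1}^N n_l\,\phi(\sigma_l-\theta_i)\Big),
\end{equation}
where all $\theta_i,\sigma_l$ are independent and uniform on $\mathbb R/\mathbb Z$.
Grouping the terms by the coincidences among their indices, we see that each coefficient of $\e^m$ is a polynomial in $a,b$.
Thus $\Phi_\mu\in\QQ[a,b][[\e]]$.

\begin{thm}\label{main0}
For $\mu\neq\varnothing$ we have
\begin{equation}\label{capformula}
\sum_{g,d\ge0}u^{2g}z^d\,\langle\tau_d|\mu\rangle_g\Big|_{s_2=0}
=\frac{z^{|\mu|+\ell(\mu)-2}\;\Phi_\mu(s_1z,s_3z)}{(1+s_3z)(2+s_3z)\cdots(|\mu|+s_3z)} .
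\end{equation}
For the empty partition we have
\begin{equation}\label{vacformula}
1+\sum_{g\ge1}\e^{2g}\int_{\Mb_{g,1}}\frac{\lambda_g\Lambda_g(a)\Lambda_g(b)}{1-\psi_1}=\Phi_\varnothing(a,b).
\end{equation}
\end{thm}

No Calabi--Yau condition is imposed on the weights. For instance, \eqref{defPhi} gives
\[
\Phi_\varnothing=1+\frac{ab}{24}\,\e^2+\frac{7a^2b^2-2ab(a+b)}{5760}\,\e^4+\cdots,
\]
in agreement with the known Hodge integrals of genus one and two.

Let $B_m$ be the Bernoulli numbers, and put
\begin{equation}\label{defM}
M(u)=\sum_{g\ge2}\frac{B_{2g}B_{2g-2}}{4g\,(2g-2)!}\,\e^{2g}=-\frac{u^4}{2880}+\frac{u^6}{362880}-\cdots .
\end{equation}
This series is familiar from constant maps \cite{FP} and from the asymptotics of the MacMahon function.
Its coefficient of $u^{2g}$ is asymptotic to $(-1)^{g+1}2\,(2g-1)!/(2\pi)^{4g-2}$, so it diverges.
Our main result is the following.

\begin{thm}\label{main1}
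Let $d\ge0$, and let $K_{(d+1),\ha}$ be an entry of degree at most $3$. Then
\begin{equation}\label{Kformula}
K_{(d+1),\ha}+\delta_{\ha,(d-2)}\,\e^{-d}M(u)\,(c_1c_2-c_3)\;\in\;\R[c_1,c_2,c_3].
\end{equation}
In particular, $K_{(d+1),(d-2)}$ diverges for every $d\ge3$.
\end{thm}

The divergence survives in the non-equivariant theory. Let $\pt$ be the class of a point, let $\chi(X)$ be the
topological Euler characteristic, and put $\tau_d=0$ for $d<0$.

\begin{thm}\label{main2}
Let $X$ be a nonsingular projective toric threefold, and let $I$ be stationary.
Then $Z_\beta(I)\in\R$, and for all $d\ge0$,
\begin{equation}\label{toricformula}
Z_\beta\big(\tau_d(1)\,I\big)-\big(24-\chi(X)\big)\,M(u)\,Z_\beta\big(\tau_{d-3}(\pt)\,I\big)\;\in\;\R .
\end{equation}
Hence $Z_\beta(\tau_d(1)I)$ diverges if and only if $\chi(X)\neq24$ and $Z_\beta(\tau_{d-3}(\pt)I)\neq0$.
\end{thm}

The assertion $Z_\beta(I)\in\R$ is known from \cite{MOOP2,OOP}. What is new is \eqref{toricformula}.

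\begin{emp}
Take the class of a line in $\PP^3$. Then $Z_\beta(\tau_2(\pt))=u^{-2}(1+O(u^2))$ and $24-\chi(X)=20$.
By \eqref{toricformula}, the invariants of degree one satisfy
\[
\langle\tau_5(1)\rangle^{\PP^3}_{g}\;\sim\;(-1)^{g+1}\,\frac{40\,(2g-1)!}{(2\pi)^{4g-2}},\qquad g\to\infty .
\]
\end{emp}

Formulae \eqref{Kformula} and \eqref{toricformula} might suggest that a linear redefinition of the descendents
absorbs the divergence. In the equivariant theory this is impossible.
Let $p_1,p_2,\dots$ be indeterminates, let $p_\mu=\prod_ip_{\mu_i}$, and put
\begin{equation}\label{defC}
C_d=\sum_{g\ge0}\sum_{\mu\ne\varnothing}u^{2g-2+|\mu|+\ell(\mu)}\langle\tau_d|\mu\rangle_g\,\frac{p_\mu}{|\Aut\,\mu|}.
\end{equation}

\begin{cor}\label{cor1}
Let $d\ge6$, and let $f_0,\dots,f_{d-1}\in\CC((u))[s_1,s_2,s_3]$ be arbitrary.
Then some monomial in the $s_i$ and $p_j$ has a divergent coefficient in $C_d+\sum_{j<d}f_jC_j$.
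\end{cor}

We conjecture that, with any number of descendents of $1$, the series $Z_\beta(I)$ of a toric threefold
is a polynomial over $\R$ in $M$ and its derivatives. We prove this only for at most one such insertion.

\medskip

\noindent{\bf Organization of the paper.}
Theorem~\ref{main0} is established in Section~\ref{sec2} and Theorem~\ref{main1} in Section~\ref{sec3}.
Section~\ref{sec4} contains the proofs of Theorem~\ref{main2} and Corollary~\ref{cor1}.

\section{The cap with one vanishing weight}\label{sec2}

This section is devoted to Theorem~\ref{main0}. As in \cite{OP1,OOP}, we evaluate the descendent series
at the points $z=k/s_3$, where the descendent behaves like an additional part $k$, and then interpolate.

The moduli space in \eqref{capint} is proper, of virtual dimension $2g-2+|\mu|+\ell(\mu)+m$. Therefore
\begin{equation}\label{degree}
\langle\tau_{d_1}\cdots\tau_{d_m}|\mu\rangle_g\in\QQ[s_1,s_2,s_3]\quad\text{has degree}\quad \textstyle\sum_id_i+2-|\mu|-\ell(\mu).
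\end{equation}
Denote $\hbar=s_1s_2$. The connected invariant of the cap with $m$ descendents of the fixed point over $0$ is
$\hbar^{m-1}$ times \eqref{capint}. For $m=0$, \eqref{degree} forces $\mu=(1)$. The invariant is then a constant,
and it vanishes for $g>0$ because $\lambda_g^2=0$.
So the disconnected series without insertions, weighted as in \eqref{defC}, equals $e^{p_1/\hbar}$.

For $j>0$ put $v_{-j}=p_j$ and $v_j=\hbar j\,\p/\p p_j$. Define
\begin{equation}\label{defH}
\HH=\frac u6\sum_{j+k+l=0}:\!v_jv_kv_l\!:\,+\,(s_1+s_2)\sum_{j>0}\omega(\e j)\,v_{-j}v_j,
\qquad \omega(x)=\frac x2\coth\frac x2-1,
\end{equation}
where all indices are nonzero. Up to normalization, this is the operator of \cite{OP2},
and also the first quantum intermediate long wave Hamiltonian of \cite{BR2}. We also need the series
\begin{align}
S&=\sum_{g\ge0,\;\mu\ne\varnothing}\frac{w_{g,\mu}}{s_3}
\int_{\Mb_{g,\ell(\mu)}}\frac{\Lambda_g(s_1)\Lambda_g(s_2)\Lambda_g(s_3)}{\prod_i(1-\mu_i\psi_i/s_3)},\\
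T(z)&=\sum_{g\ge0,\;\mu}w_{g,\mu}
\int_{\Mb_{g,\ell(\mu)+1}}\frac{\Lambda_g(s_1)\Lambda_g(s_2)\Lambda_g(s_3)}{(1-z\psi_0)\prod_i(1-\mu_i\psi_i/s_3)},
\end{align}
with
\[
w_{g,\mu}=\frac{u^{2g-2+|\mu|+\ell(\mu)}}{s_3^{|\mu|}}\,\frac{p_\mu}{|\Aut\,\mu|}\prod_i\frac{\mu_i^{\mu_i}}{\mu_i!}.
\]
In the unstable cases, the integral of $\prod_i(1-x_i\psi_i)^{-1}$ means $x_1^{-2}$ on $\Mb_{0,1}$ and $(x_1+x_2)^{-1}$ on $\Mb_{0,2}$.
Set
\[
C(z)=T(z)|_{p=0}+\sum_{d\ge0}z^dC_d .
\]

\begin{lem}\label{lemloc}
The coefficient of each $u^rp_\mu$ in $C(z)$ is rational in $z$, with poles only where $s_3z$ is a nonpositive integer.
For an integer $k\ge1$ and $z=k/s_3$,
\begin{equation}\label{CG}
C(z)\,e^{p_1/\hbar}=\frac{k!}{(uz)^{k+1}}\,G_k\,e^{p_1/\hbar},
\end{equation}
where $G_k=v_k+O(u)$ is the unique operator-valued power series with
\begin{equation}\label{odeG}
s_3\hbar\,u\p_uG_k=[G_k,\HH].
\end{equation}
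\end{lem}

\begin{prf}
We apply relative virtual localization \cite{GV}. A fixed map consists of a part over $\PP^1$ and a possibly
disconnected map to the rubber over $\infty$. An unmarked connected component of the first part contributes $S/\hbar$.
The component with the marking contributes $T(z)-T(z)|_{p=0}$.
The rubber contributes a degree-preserving operator $R=1+O(u)$ on polynomials in the $p_j$.
The matrix elements of $R-1$ are the rubber integrals of $(-s_3-\Psi)^{-1}$, where $\Psi$ is the cotangent class of the
target at the divisor along which the rubber is attached.
A rubber component of genus $g$ with $n$ relative points has the weight $u^{2g-2+n}\Lambda_g(s_1)\Lambda_g(s_2)/\hbar$,
and an attaching node of contact order $j$ has the weight $\hbar j$. Hence
\begin{equation}\label{loc}
R\,e^{S/\hbar}=e^{p_1/\hbar},\qquad R\big(T(z)\,e^{S/\hbar}\big)=C(z)\,e^{p_1/\hbar}.
\end{equation}
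Only the unstable terms of $T(z)$ have poles, which gives the first assertion.
For $z=k/s_3$, the definitions of $S$ and $T$ give
\[
v_k\,e^{S/\hbar}=\frac{(uz)^{k+1}}{k!}\,T(z)\,e^{S/\hbar}.
\]
So \eqref{CG} holds with $G_k=Rv_kR^{-1}$, and \eqref{odeG} will follow from
\begin{equation}\label{odeR}
s_3\hbar\,u\p_uR=-\HH R .
\end{equation}

Equation \eqref{odeR} is an instance of the rubber calculus \cite[Section 1.5]{MP}.
By the dilaton equation, $u\p_u$ inserts $\tau_1(1)$. In the presence of this marking, $\Psi$ is the boundary divisor
on which the rubber breaks and the marking lies on the outer piece. The identity
\[
\frac1{-s_3-\Psi}=-\frac1{s_3}\Big(1+\frac{\Psi}{-s_3-\Psi}\Big)
\]
then gives $s_3u\p_uR=-HR$, where $H$ is the rubber operator with the insertion $\tau_1(1)$ and no $\Psi$.
After rigidification, $H$ is an invariant of $\PP^1$ relative to $0$ and $\infty$. The dimension count used above shows that
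its unmarked components are trivial cylinders. The marked component gives
\[
(2g-2+n)\,\frac{u^{2g-2+n}}{\hbar}\int_{{\rm DR}_g(j_1,\dots,j_n)}\Lambda_g(s_1)\Lambda_g(s_2).
\]
The double ramification cycle has dimension $2g-3+n$, and $\lambda_g^2=0$ for $g>0$. So only $(g,n)=(0,3)$ and $n=2$ contribute.
The integral is $1$ in the first case. In the second case it is (see \cite{BP,Bu})
\[
-(s_1+s_2)\int_{{\rm DR}_g(j,-j)}\lambda_g\lambda_{g-1}=-(s_1+s_2)\,\frac{|B_{2g}|\,j^{2g}}{2g\,(2g)!}.
\]
Summing over $g$, we get $H=\HH/\hbar$. Finally, $\HH=O(u)$, so \eqref{odeG} determines $G_k$ order by order.
\end{prf}

To solve \eqref{odeG} at $s_2=0$, let $V$ be a field with jets $V_m=\p_x^mV$. For an integer $a\ge1$ put
\begin{equation}\label{defF}
h(\sigma)=\sum_{i=1}^a\phi(\sigma-\theta_i),\qquad
F=\EE\exp\int_0^1V\big(x+\e h(\sigma)\big)\,d\sigma .
\end{equation}
We regard $F$ as a formal power series in $\e$ and the jets.

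\begin{lem}\label{lemloop}
Let $\mathcal N=\sum_mV_m\,\p/\p V_m$. Then
\begin{equation}\label{loop}
\p_x\big(\e\p_\e+\mathcal N-1\big)F=\sum_{m\ge0}\frac{\p F}{\p V_m}\,\p_x^{m+1}\Big(\frac{V^2}2+a\,\omega(\e\p_x)V\Big).
\end{equation}
\end{lem}

Equation \eqref{loop} is a generating form of the Buryak--Rossi recursion \cite{BR1} for the
intermediate long wave hierarchy. Formula \eqref{defF} is modelled on the Dyson series for the exponential of the Lax operator of \cite{BR3}.

\medskip

\begin{prf}
We may take $V$ to be a polynomial in $x$. Fix $x$ and $\e\ne0$, and put $f(y)=V(x+\e y)$. For a polynomial $\xi(y)$ write
\[
\langle\xi\rangle=\int_0^1\xi(h(\sigma))\,d\sigma,\quad
\Delta\xi=\xi(y+\tfrac12)-\xi(y-\tfrac12),\quad
A\xi=\frac{\xi(y+\frac12)+\xi(y-\frac12)}2 .
\]
Put $\ee=\exp\langle f\rangle$ and $h_i=h(\theta_i)$. Since $\phi$ is odd, $\sum_ih_i=0$.
The function $h$ has slope $-a$, and at $\theta_i$ it jumps from $h_i-\frac12$ to $h_i+\frac12$. Therefore
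\begin{equation}\label{id1}
a\langle\xi'\rangle=\sum_i\Delta\xi(h_i),\qquad \p_{\theta_i}\ee=\big(\langle f'\rangle-\Delta f(h_i)\big)\ee .
\end{equation}
Let $\EE_{ij}$ be the expectation on the diagonal $\theta_i=\theta_j$.
As a function of $\theta_i$, the factor $\ee$ is continuous, while $h_i$ has slope $1-a$ and jumps by $1$ at each $\theta_j$, $j\ne i$.
The total increment of $\xi(h_i)\ee$ as $\theta_i$ goes round the circle is zero. This gives
\begin{equation}\label{id2}
\EE\big[\xi(h_i)\Delta f(h_i)\,\ee\big]
=\EE\big[\big(\xi(h_i)\langle f'\rangle-(a-1)\xi'(h_i)\big)\ee\big]+\sum_{j\ne i}\EE_{ij}\big[\Delta\xi(h_i)\,\ee\big].
\end{equation}
On the diagonal, $h$ jumps from $h_i-1$ to $h_i+1$. Moving $\theta_i=\theta_j$ round the circle gives in the same way
\begin{equation}\label{id3}
\EE_{ij}\big[\Delta Af(h_i)\,\ee\big]=\EE_{ij}\big[\langle f'\rangle\,\ee\big].
\end{equation}

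Now $(\e\p_\e+\mathcal N)F=\EE[\langle(yf)'\rangle\ee]$ and $\Delta(yf)=y\Delta f+Af$.
From \eqref{id1}, and \eqref{id2} with $\xi=y$, we obtain
\[
a(\e\p_\e+\mathcal N-1)F=\EE\Big[\Big(\sum_iAf(h_i)-a^2\Big)\ee\Big]+\sum_{i\ne j}\EE_{ij}[\ee].
\]
The operator $\e\p_x$ sends $f$ to $f'$. So $a\e$ times the left-hand side of \eqref{loop} equals
\begin{equation}\label{common}
\EE\Big[\Big(\sum_iAf'(h_i)+\Big(\sum_iAf(h_i)-a^2\Big)\langle f'\rangle\Big)\ee\Big]+\sum_{i\ne j}\EE_{ij}\big[\langle f'\rangle\,\ee\big].
\end{equation}
Next, $\Delta(f^2/2)=Af\cdot\Delta f$ and $\Delta\,\omega(\p_y)f=Af'-\Delta f$.
By \eqref{id1}, $a\e$ times the right-hand side of \eqref{loop} equals
\[
\EE\Big[\Big(\sum_iAf(h_i)\Delta f(h_i)+a\sum_iAf'(h_i)-a^2\langle f'\rangle\Big)\ee\Big].
\]
Applying \eqref{id2} with $\xi=Af$, and then \eqref{id3}, turns this into \eqref{common}.
\end{prf}

The two lemmas combine as follows.

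\medskip

\begin{prfn}{Theorem \ref{main0}}
Write $G_k$ in normal order. A commutator of normally ordered monomials is divisible by $\hbar$.
So by \eqref{odeG}, the coefficients of $G_k$ at each order in $u$ are polynomials in $s_1,s_2,s_3^{-1}$.
By \eqref{CG}, $C(k/s_3)$ is obtained from the symbol of $k!(uz)^{-k-1}G_k$ by putting $v_j=\delta_{j,1}$ for $j>0$.

Now let $s_2=0$. Then $\hbar^{-1}[\,\cdot\,,\cdot\,]$ becomes the Poisson bracket with $\{v_j,v_{-j}\}=j$.
Keep $z=k/s_3$, and put $a=s_1z$ and $V=uz\sum_{j\ne0}v_je^{jx}$. From \eqref{defH} and \eqref{odeG},
\[
z\{V,\HH\}=\p_x\Big(\frac{V^2}2+a\,\omega(\e\p_x)V\Big),\qquad k\,u\p_uG_k=z\{G_k,\HH\}.
\]
Suppose that $a$ is a positive integer, and let $F_k$ be the coefficient of $e^{kx}$ in $F$.
The operator $u\p_u$ acts on $F/(uz)$ as $\e\p_\e+\mathcal N-1$ acts on $F$.
By Lemma~\ref{lemloop}, $F_k/(uz)=v_k+O(u)$ satisfies the same equation as $G_k$. Hence $G_k=F_k/(uz)$.

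The monomial $p_\mu$ comes from $v_1^{k+|\mu|}\prod_iv_{-\mu_i}$. Expanding the exponential in \eqref{defF}, we find that the
coefficient of $p_\mu/|\Aut\,\mu|$ in $C(z)$ is
\[
(uz)^{|\mu|+\ell(\mu)-2}\,\frac{k!}{(k+|\mu|)!}\,\Phi_\mu(a,k).
\]
This proves \eqref{capformula} when $s_1z$ and $s_3z$ are positive integers.
After division by $z^{|\mu|+\ell(\mu)-2}$, the coefficient of $u^{2g}$ on either side is a rational function of $s_1z$ and $s_3z$,
by \eqref{degree} and Lemma~\ref{lemloc}. So \eqref{capformula} holds identically.
For $\mu=\varnothing$ the same argument gives \eqref{vacformula}, because $u^{2g}\Lambda_g(0)=\e^{2g}\lambda_g$.
\end{prfn}

\section{The correspondence matrix}\label{sec3}

Here we expand $\Phi_\mu$ to first order in $a$ and deduce Theorem~\ref{main1}. Write
\[
\Phi_\mu(a,b)=1+a\,\Theta_\mu(b)+O(a^2),\qquad \Theta_\mu(b)=\sum_{j\ge0}\Theta_{\mu,j}\,b^j .
\]
Let $\B:\CC[[\kappa]]\to\CC[[\e]]$ be the map given termwise by $\kappa^m\mapsto B_m\e^m$. Denote
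\[
L=\log(1-y+ye^\kappa)-y\kappa,\qquad
P_\mu=(1-y+ye^{\kappa})^{|\mu|}\prod_i(1-y+ye^{-\mu_i\kappa}).
\]

\begin{lem}\label{lemTheta}
For every partition $\mu$,
\begin{equation}\label{Theta}
\Theta_\mu(b)=\B\bigg(\frac12\int_0^1\frac{e^{bL}P_\mu-1}{y(1-y)}\,dy\bigg).
\end{equation}
\end{lem}

\begin{prf}
At each order in $\e$ both sides are polynomials in $b$, so we may take $b$ to be a nonnegative integer.
Note that $\sum_ln_l=b$. Integrating \eqref{defPhi} over the $\theta_i$ gives
\[
\Phi_\mu=\EE[J^a],\qquad J=\int_0^1\exp\Big(\e\sum_ln_l\,\phi(\sigma_l-\theta)\Big)d\theta,
\]
and so $\Theta_\mu=\EE\log J$. For distinct $\sigma,\theta\in(0,1)$ we have
\[
\phi(\sigma-\theta)=\mathbf 1_{\theta<\sigma}-(1-\theta)+(\tfrac12-\sigma).
\]
Let $\tilde J$ be obtained from $J$ by dropping the terms $\frac12-\sigma_l$. These terms have mean zero,
so $\Theta_\mu=\EE\log\tilde J$ is the derivative of $\EE[\tilde J^a]$ at $a=0$.

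For an integer $a\ge0$, let $w_0,\dots,w_a$ be the lengths of the consecutive intervals into which
$\theta_1,\dots,\theta_a$ divide $[0,1]$. Integrating over the $\sigma_l$ first, we get
\[
\EE[\tilde J^a]=\EE\Big[e^{-bX_1}\prod_l\Big(1+\sum_{m\ge1}\frac{n_l^m}{m!}X_m\Big)\Big],\qquad X_m=\sum_{j=1}^aw_j(\e j)^m .
\]
The vector $(w_j)$ is uniform on the simplex, and the formula for its moments gives
\[
\EE[X_{m_1}\cdots X_{m_r}]=\frac1{(a+1)\cdots(a+r)}\sum_{\pi\in S_r}\;\prod_{c\text{ cycle of }\pi}\;\sum_{j=1}^a(\e j)^{\sum_{i\in c}m_i}.
\]
Each sum over $j$ is a polynomial in $a$ which vanishes at $a=0$, and $\sum_{j=1}^aj^m=B_ma+O(a^2)$ for $m\ge2$.
Thus only the $(r-1)!$ cyclic permutations contribute to the derivative at $a=0$.
If $m=\sum_im_i\ge2$, this derivative is
\[
\frac{B_m\e^m}{r}=\B\Big(\int_0^1y^r\kappa^m\,\frac{dy}y\Big).
\]
The monomial $X_1$ does not occur, since $\sum_ln_l=b$. So we may substitute $X_m\mapsto y\kappa^m$, and we obtain
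\[
\Theta_\mu(b)=\B\Big(\int_0^1(e^{bL}P_\mu-1)\,\frac{dy}y\Big).
\]
The integrand is $O(\kappa^2)$, and $B_m=0$ for odd $m\ge3$, so the integral may be replaced by its even part in $\kappa$.
For $e^{bL}P_\mu$, the change $\kappa\mapsto-\kappa$ has the same effect as $y\mapsto1-y$. This yields \eqref{Theta}.
\end{prf}

\begin{lem}\label{lemexp}
The differences $\Theta_{\mu,j}-\Theta_{\varnothing,j}$ lie in $\R$ for $j\le2$. Moreover, modulo $\R$,
\begin{equation}\label{Thetamod}
\Theta_{\mu,0}\equiv\Theta_{\mu,1}\equiv0,\qquad \Theta_{\mu,2}\equiv M,\qquad
\Theta_{\mu,3}-\Theta_{\varnothing,3}\equiv\frac{m_\mu}2\,u\p_uM,
\end{equation}
where
\[
m_\mu=1-\int_0^1x^{|\mu|}\prod_i\big(1+\mu_i(1-x)\big)\,dx .
\]
\end{lem}

\begin{prf}
By \eqref{vacformula}, $\Theta_{\varnothing,0}=0$, and for $j\ge1$,
\[
\Theta_{\varnothing,j}=(-1)^{j+1}\sum_{g\ge j}\e^{2g}\int_{\Mb_{g,1}}\lambda_g\lambda_{g-1}\lambda_{g-j}\,\psi_1^{j-1}.
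\]
For $j=1$ and $g\ge2$ the integrand is pulled back from $\Mb_g$, so $\Theta_{\varnothing,1}=\e^2/24$.
The dilaton equation and the formula \cite{FP}
\[
\int_{\Mb_g}\lambda_g\lambda_{g-1}\lambda_{g-2}=\frac1{2\,(2g-2)!}\,\frac{|B_{2g}|}{2g}\,\frac{|B_{2g-2}|}{2g-2}
\]
give $\Theta_{\varnothing,2}=M$. It remains to compare $\mu$ with $\varnothing$.

Put $Q=e^\kappa$ and $\mathcal E=\QQ[\kappa,Q^{\pm1}]$. We have $\B(\mathcal E)\subset\R$, because
\[
\B(\kappa^je^{n\kappa})=\p_n^{\,j}\,\frac{n\e}{e^{n\e}-1}.
\]
In the variable $x=1-y+yQ$,
\[
P_\mu=x^{|\mu|}\prod_i\Big(1+(x-1)\frac{Q^{-\mu_i}-1}{Q-1}\Big)\in\QQ[x,Q^{\pm1}].
\]
This polynomial equals $1$ at $x=1$ and at $x=Q$. So $P_\mu-1=(x-1)(Q-x)U$ with $U\in\QQ[x,Q^{\pm1}]$.
Since $L=\log x-\kappa(x-1)/(Q-1)$, Lemma~\ref{lemTheta} gives
\[
\Theta_{\mu,j}-\Theta_{\varnothing,j}
=\B\bigg(\frac1{2\,j!}\sum_{i=0}^j\binom ji\frac{(-\kappa)^i}{(Q-1)^{i-1}}\int_1^Q(\log x)^{j-i}(x-1)^i\,U\,dx\bigg).
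\]
All these integrals lie in $\mathcal E$, and so do the summands with $i\le1$.
For $i=j$ the integral is divisible by $(Q-1)^{j+1}$, so that summand lies in $\mathcal E$ too.
For $j\le3$ this leaves only $(j,i)=(3,2)$.

Let $\Gamma(x)=\int_0^x(x'-1)^2U(x')\,dx'$. Integration by parts gives
\[
\int_1^Q(x-1)^2\,U\log x\,dx=\kappa\,\Gamma(Q)-\int_1^Q\frac{\Gamma(x)}x\,dx .
\]
The last integrand is a polynomial in $x$. At $Q=1$ we have $(x-1)^2U=1-P_\mu$, and hence $\Gamma(1)=m_\mu$.
So the expression above is congruent to $m_\mu\kappa$ modulo $(Q-1)\mathcal E$. Therefore
\[
\Theta_{\mu,3}-\Theta_{\varnothing,3}\equiv\frac{m_\mu}4\,\B\Big(\frac{\kappa^3}{e^\kappa-1}\Big)
=\frac{m_\mu}4\Big(\frac{\e^2}6+2u\p_uM\Big),
\]
which completes \eqref{Thetamod}.
\end{prf}

Let $W_\ha\,e^{p_1/\hbar}$ be the disconnected series of the cap with the insertion $\tau_\ha$ at the fixed point over $0$,
weighted as in \eqref{defC}. Thus $W_{(d+1)}=C_d$. In general $W_\ha$ is a sum of products of connected series.
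By \eqref{degree}, it is a polynomial in the $s_i$ and $p_j$ over $\CC[[u]]$, and
\begin{equation}\label{Wprod}
W_\ha\equiv\prod_iC_{\ha_i-1}\pmod\hbar .
\end{equation}

We need two results of Pandharipande and Pixton. First, the coefficient of $p_\mu$ in
$\sum_\ha K_{\alpha,\ha}W_\ha\,e^{p_1/\hbar}$ equals the stable pairs series of the cap with the insertion $\tau_\alpha$ and
the relative condition $\mu$, up to a monomial factor in $q=-e^\e$ and $\hbar$ \cite{PP3}.
Second, that series is a rational function of $q,s_1,s_2,s_3$ \cite{PP1}.
A polynomial in the $s_i$ over $\CC((u))$ which is a rational function over $\R$ has its coefficients in $\R$. Consequently
\begin{equation}\label{KW}
Y_\alpha:=\sum_\ha K_{\alpha,\ha}\,W_\ha\;\in\;\R[s_1,s_2,s_3,p_1,p_2,\dots].
\end{equation}

\begin{prfn}{Theorem \ref{main1}}
We mark the part of degree $e$ in the $s_i$ by the superscript $[e]$. By Theorem~\ref{main0},
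\begin{equation}\label{C0}
C_d^{[0]}=u^d\sum_{|\mu|+\ell(\mu)=d+2}\frac{p_\mu}{|\Aut\,\mu|\,|\mu|!}
=\frac{u^d\,p_{d+1}}{(d+1)!}+(\text{a polynomial in }p_1,\dots,p_d).
\end{equation}
Together with \eqref{Wprod}, this shows that the $W_\ha^{[0]}$ are linearly independent polynomials with coefficients in $\CC(u)$.
Fix $\alpha$, and let $e(\ha)$ be the degree of $K_{\alpha,\ha}$. From \eqref{KW},
\begin{equation}\label{rec}
\sum_{e(\ha)=e}K_{\alpha,\ha}\,W^{[0]}_\ha=Y_\alpha^{[e]}-\sum_{e(\ha)<e}K_{\alpha,\ha}\,W_\ha^{[e-e(\ha)]}.
\end{equation}
This is a triangular system for the row $\alpha$ of $K$. We use it on two loci.

First let $s_1+s_2=0$. By Mumford's relation $\Lambda_g(s_1)\Lambda_g(-s_1)=(-1)^gs_1^{2g}$, the polynomial
\eqref{capint} is divisible by $s_1^{2g}$. Its degree \eqref{degree} does not depend on $g$, so it vanishes for large $g$.
Hence each $W_\ha$ is a polynomial in $u$ on this plane. By \eqref{rec} and induction on $e$, the restriction of every
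entry of $K$ has coefficients in $\R$. The restriction is given by $c_1=s_3$, $c_2=-s_1^2$, $c_3=c_1c_2$. We conclude that
\begin{equation}\label{plane}
K_{\alpha,\ha}\in\R[c_1,c_2]+(c_1c_2-c_3)\,\CC((u))[c_1,c_2,c_3]\qquad\text{for all }\alpha,\ha .
\end{equation}
This settles the entries of degree at most $2$. For $\alpha=(d+1)$ and $e(\ha)=3$, it shows that
$K_{\alpha,\ha}\equiv k_\ha\,(c_1c_2-c_3)$ modulo $\R[c_1,c_2]$, with some $k_\ha\in\CC((u))$.

To find $k_\ha$, put $(s_1,s_2,s_3)=(t,0,1)$ and work modulo $t^2$. Then $c_1c_2-c_3=t$.
By \eqref{capformula}, the coefficient of $p_\mu/|\Aut\,\mu|$ in $\sum_dz^dC_d$ is
\begin{equation}\label{firstorder}
(uz)^{|\mu|+\ell(\mu)-2}\,\frac{1+tz\,\Theta_\mu(z)}{(1+z)(2+z)\cdots(|\mu|+z)}.
\end{equation}
The term $z^e$ of the fraction corresponds to degree $e$ in the weights. By Lemma~\ref{lemexp} and \eqref{Wprod},
all $W^{[e]}_\ha$ with $e\le2$ have coefficients in $\R[t]$, and
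\[
C_d^{[3]}\equiv t\,M\,C^{[0]}_{d-3}
\]
modulo polynomials with coefficients in $\R$. (Both sides vanish for $d<3$.)
By \eqref{triang}, the only nonzero entry of degree $0$ in the row $(d+1)$ is $K_{(d+1),(d+1)}=\e^{-d}$.
So \eqref{rec} with $e=3$ reads
\[
\sum_{e(\ha)=3}k_\ha\,W_\ha^{[0]}\equiv-\e^{-d}M\,C_{d-3}^{[0]} .
\]
Since $C_{d-3}=W_{(d-2)}$, linear independence gives $k_\ha\equiv-\delta_{\ha,(d-2)}\,\e^{-d}M$ modulo $\R$.
\end{prfn}

\section{Applications}\label{sec4}

We begin with the non-equivariant form of the correspondence. Let $\alpha$ have $\ell$ parts.
Below, $\Pi$ runs over the set partitions of $\{1,\dots,\ell\}$, and $\alpha_A$ is the subpartition indexed by a block $A$.
Treating the $\tau_j$ as commuting variables, define $\widetilde K$ by
\begin{equation}\label{Ktilde}
\sum_\ha\widetilde K_{\alpha,\ha}\,\tau_\ha
=c_3^{1-\ell}\sum_\Pi(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{A\in\Pi}\sum_\ha K_{\alpha_A,\ha}\,\tau_\ha .
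\end{equation}
For $\ell=1$ we have $\widetilde K_{\alpha,\ha}=K_{\alpha,\ha}$.
By \cite{PP3}, each $\widetilde K_{\alpha,\ha}$ is a homogeneous polynomial in $c_1,c_2,c_3$, which we evaluate on the tangent bundle of $X$.
For $\gamma\in H^*(X)$, let $\tau_\ha(\gamma)$ denote the insertion $\prod_i\tau_{\ha_i-1}$ applied to the K\"unneth components
of the push-forward of $\gamma$ to $X^{\ell(\ha)}$ along the small diagonal.
For $I=\prod_i\tau_{\alpha_i-1}(\gamma_i)$ put
\begin{equation}\label{bar}
\overline I=\sum_\Pi\prod_{A\in\Pi}\sum_\ha\tau_\ha\Big(\widetilde K_{\alpha_A,\ha}\prod_{i\in A}\gamma_i\Big).
\end{equation}
For nonsingular projective toric $X$, the series $Z_\beta(\overline I)$ equals the stable pairs series of $I$,
up to a monomial factor in $u$ and $e^{\e/2}$ \cite{PP3}. The latter series is rational in $q$ \cite{PP2}. Hence
\begin{equation}\label{barrat}
Z_\beta(\overline I)\in\R\qquad\text{for every }I .
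\end{equation}

\begin{prfn}{Theorem \ref{main2}}
The polynomial $c_3$ does not vanish identically on the plane $s_1+s_2=0$. So by \eqref{plane} and \eqref{Ktilde},
the restriction of $\widetilde K_{\alpha,\ha}$ to this plane has coefficients in $\R$.
It follows that all entries of $\widetilde K$ of degree at most $2$ have coefficients in $\R$.

If $\gamma$ has positive degree, then only these entries can give $\widetilde K_{\alpha_A,\ha}\,\gamma\ne0$.
Moreover $\tau_\ha(\gamma)$ is then a sum of stationary products. Indeed, the complex degrees of its K\"unneth factors are at most $3$,
and they add up to $3(\ell(\ha)-1)+\deg\gamma$.

Call $|\alpha|$ the size of $I$. For stationary $I$, these remarks and \eqref{triang} give
\begin{equation}\label{barI}
\overline I=\e^{\ell-|\alpha|}I+(\text{an $\R$-linear combination of stationary products of smaller size}).
\end{equation}
By \eqref{barrat} and induction on the size, $Z_\beta(I)\in\R$.

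Now apply \eqref{bar} to $\tau_d(1)I$. A block which meets $I$ carries a class of positive degree.
So it contributes stationary products with coefficients in $\R$.
By \eqref{triang} and Theorem~\ref{main1}, the block formed by $\tau_d(1)$ alone contributes $\e^{-d}D$, where
\[
D=\tau_d(1)-M\cdot\Big(\int_X(c_1c_2-c_3)\Big)\,\tau_{d-3}(\pt),
\]
together with further stationary products with coefficients in $\R$.
Thus $\overline{\tau_d(1)I}-\e^{-d}D\,\overline I$ is an $\R$-linear combination of stationary products,
and \eqref{barrat} gives $Z_\beta(D\,\overline I)\in\R$.
A second induction on the size, using \eqref{barI}, gives $Z_\beta(D\,I)\in\R$.
This is \eqref{toricformula}, since $\int_Xc_1c_2=24$ and $\int_Xc_3=\chi(X)$.
The last assertion follows because $M$ diverges and $\R$ is a field of convergent series.
\end{prfn}

The case $d=3$ can be checked against the Virasoro constraint $L_1$ of \cite{EHX}.
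Applied to $\tau_2(1)I$, this constraint contains the term $2\tau_3(1)I$ and the quadratic term
$-2u^2\tau_0(1)\tau_0(\pt)\tau_2(1)I$. In the second term the pair $\tau_0(1)\tau_2(1)$ may lie on a contracted connected component,
and such components of genus at least two contribute $u^{-2}M\int_X(c_1c_2-c_3)$.
By \eqref{toricformula}, the two divergent terms cancel.

\medskip

\begin{prfn}{Corollary \ref{cor1}}
Suppose that all coefficients converge. Put $(s_1,s_2,s_3)=(t,0,1)$ and work modulo $t^2$. Define $\widetilde C_j$ by
\[
\sum_jz^jC_j=\big(1+tz\,\Theta_\varnothing(z)\big)\sum_jz^j\,\widetilde C_j .
\]
Then $C_d+\sum_{j<d}f_jC_j=\sum_j\tilde f_j\widetilde C_j$, with $\tilde f_d=1$ and $\tilde f_j=0$ for $j>d$.
Let $\rho=|\mu|+\ell(\mu)-2$. By \eqref{firstorder}, the coefficient of $p_\mu/(|\Aut\,\mu|\,|\mu|!)$ in $\sum_jz^j\widetilde C_j$ is
\[
(uz)^\rho\,\frac{1+tz\big(\Theta_\mu(z)-\Theta_\varnothing(z)\big)}{\prod_{j=1}^{|\mu|}(1+z/j)}
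=:(uz)^\rho\Big(1+\sum_{n\ge1}y_{\mu,n}z^n\Big).
\]
By Lemma~\ref{lemexp}, $y_{\mu,n}\in\R[t]$ for $n\le3$, and $y_{\mu,4}\equiv\frac12\,t\,m_\mu\,u\p_uM$ modulo $\R[t]$.
Our assumption says that
\begin{equation}\label{cond}
\tilde f_\rho+\sum_{n\ge1}\tilde f_{\rho+n}\,y_{\mu,n}
\end{equation}
converges for every $\mu\ne\varnothing$.
Taking $\mu=(d),(d-1),(d-2)$ in turn, we see that $\tilde f_{d-1},\tilde f_{d-2},\tilde f_{d-3}$ converge.
The partitions $(d-3)$ and $(d-5,1)$ both have $\rho=d-4$. Subtracting the two expressions \eqref{cond}, we find that
$(m_{(d-3)}-m_{(d-5,1)})\,u\p_uM$ converges. But $u\p_uM$ diverges, and direct integration gives
\[
m_{(d-3)}-m_{(d-5,1)}=\frac{4(d-4)}{(d-1)(d-2)(d-3)}\ne0 .
\]
This is a contradiction.
\end{prfn}

\section{Conclusions}

Discarding the contracted connected components does not remove the constant-map series $M$ from the descendent theory of a threefold.
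It reappears in positive degree, through the coefficient of $c_1c_2-c_3$ in the correspondence matrix.
This coefficient is invisible in the stationary theory and on the locus where two weights are opposite.

The proof of Theorem~\ref{main2} uses only \eqref{barrat}. It therefore applies to every nonsingular projective
threefold without odd cohomology for which the descendent correspondence and the rationality of the stable pairs series hold,
with $\int_X(c_1c_2-c_3)$ in place of $24-\chi(X)$.
To treat several descendents of $1$, one needs the entries $\widetilde K_{\alpha,\ha}$ of degree $3$ with $\ell(\alpha)\ge2$,
which we have not determined.

\end{document}
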